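\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\lambda}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
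\DeclareMathOperator{\diag}{diag}

\title{The isospectral sets of minimal annuli in $\Sp^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all isospectral sets of finite type solutions of the elliptic sinh-Gordon equation up to real-analytic isomorphism. They are products of circles and compactified Jacobians of rational curves. We find their orbits and their integral cohomology, and show that the multiplicities of the roots of the spectral polynomial in the unit disc form a complete invariant. We then prove that a list of multiplicities is attained by a minimal annulus in $\Sp^2\times\R$ if and only if its mean is at most two.
\end{abstract}
\maketitle

\section*{Introduction}

A minimal annulus of finite type in $\Sp^2\times\R$ is generated by a matrix Laurent polynomial $\xi$, its potential. The polynomial $a=-\la\det\xi$ has degree $2g$ and defines the spectral curve $\nu^2=a/\la$. The potentials with given $a$ form the \emph{isospectral set} $I(a)$, on which $\C^g$ acts. Hauswirth, Kilian and Schmidt \cite{HKS} proved that $I(a)$ is compact, that it is a torus when $a$ has simple roots, and that roots on the unit circle can be divided out. For a double root off the circle they split $I(a)$ into a smaller isospectral set and its product with $\C$ or $\C^\times$. This leaves open how the pieces are attached, which spaces arise from roots of higher order, and which of these spaces belong to annuli. We answer these three questions.

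The case $g=2$ was worked out by Knopf, Pe\~na Hoepner and Schmidt \cite{KPS}. For general $a$, a stratification by orbits of a real generalized Jacobian is stated by Kilian and Schmidt \cite{KS}, and the relevant sheaves on singular double covers are described in \cite{KLSS}. Related stratifications are known for Mumford systems \cite{Fit}, Hitchin fibres \cite{GO} and nodal spectral curves \cite{Izo}. Decompositions into local factors were found by Beauville \cite{Bea} and Laumon \cite{Lau} for compactified Jacobians, up to homeomorphism, and by Zung \cite{Zun} for non-degenerate singularities of integrable systems. None of these works gives the real-analytic type of $I(a)$ for arbitrary multiplicities, or decides which multiplicities are compatible with the closing conditions.

In Section 1 we view $\det\xi$ as a sum of three squares of real polynomials, and in Section 2 we separate its roots. In Section 3 we use dressing to identify the resulting real spaces with complex compactified Jacobians. Section 4 describes $I(a)$, and Section 5 solves the period problem.

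To state the results, let $J_m$ be the compactified Jacobian of the rational curve $y^2=\la^m$ for odd $m$, and of $y^2=\la^m(\la-1)$ for even $m$. Both curves are completed by one smooth point. Put
\[
Y_m=\Sp^1\times J_m\quad(m\text{ odd}),\qquad Y_m=J_m\quad(m\text{ even}).
\]
Let $\alpha_1,\dots,\alpha_r$ be the distinct roots of $a$ in the open unit disc $\D$. We call the unordered list $(m_1,\dots,m_r)$ of their multiplicities the \emph{type} of $a$. We prove:
\begin{enumerate}
\item For every $a$ there is a real-analytic isomorphism
\[
I(a)\cong Y_{m_1}\times\dots\times Y_{m_r}.
\]
\item There are exactly $\prod_j(\lfloor m_j/2\rfloor+1)$ orbits, labelled by the orders of vanishing of $\xi$ at the $\alpha_j$.
\item The integral cohomology of $I(a)$ is torsion free, with Poincar\'e polynomial $\prod_j(1+t+\dots+t^{m_j})$. Hence the type is a complete invariant. The set $I(a)$ is a topological manifold if and only if all $m_j\in\{1,3\}$.
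\item The space $Y_{m_1}\times\dots\times Y_{m_r}$ is the isospectral set of a minimal annulus in $\Sp^2\times\R$ if and only if
\[
m_1+\dots+m_r\le 2r.
\]
\item For even $g$, the family of all $I(a)$ with no roots of $a$ on $\Sp^1$ is globally real-analytically isomorphic to the family of compactified Jacobians of the curves $y^2=\la\prod_j(\la-\alpha_j)^{m_j}$.
\end{enumerate}
Here $Y_1$ is a circle, $J_2=\{\mathrm{pt}\}\cup\C^\times$ is the nodal cubic and $J_3=\{\mathrm{pt}\}\cup\C$ is the cuspidal cubic, which accounts for the spaces found in \cite{HKS}. Our isomorphisms are not claimed to be equivariant for the isospectral action, and we do not prove an analogue of (5) for odd $g$.

\section{Potentials and sums of three squares}

Throughout, analytic means real-analytic. For a scalar or matrix polynomial $X$, regarded as having degree $n$, put $X^*(\la)=\la^n\,\overline{X(1/\bar\la)}{}^{\,t}$. Let $V_n$ be the real vector space of traceless $2\times2$ matrix polynomials of degree at most $n$ with $X^*=-X$.

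The space $\cP_g$ of \textbf{potentials} of \cite{HKS} consists of those $\xi$ for which $\la\xi\in V_{g+1}$, $(\la\xi)(0)\in\mat{0}{i\R^+}{0}{0}$, and $a=A(\xi):=-\la\det\xi$ satisfies $a(0)\ne0$. We regard $A$ as a map into the real vector space of polynomials of degree at most $2g$ with $a^*=a$. Its values lie in the set $\cM_g$ defined by $a(0)\neq0$ and $\la^{-g}a\le0$ on $\Sp^1$. The subset where the inequality is strict is $\cM_g^0$, and $I(a)=A^{-1}(a)$. The normalization $|a(0)|=1/16$ used in \cite{HKS} is achieved by scaling $\xi$.

Every analytic loop in $\mathrm{SL}_2(\C)$ has a unique \textbf{Iwasawa factorization} $FB$, where $F$ is unitary on $\Sp^1$, $B$ extends holomorphically to $\D$, and $B(0)$ is upper triangular with positive diagonal. The factors depend analytically on the loop, see \cite{PS} and \cite[Theorem 3.1]{HKS}. A polynomial $\varphi\in\C[\la^{-1}]$ of degree less than $g$ acts on $I(a)$ by $\xi\mapsto F^{-1}\xi F=B\xi B^{-1}$, where $\exp(\varphi\xi)=FB$. This is the \textbf{isospectral action}.

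A \textbf{germ} $(f,b)$ is an analytic map $f$ of manifolds, restricted to the full preimages of small neighbourhoods of a point $b$ of the target. An isomorphism of germs is a pair of analytic diffeomorphisms, of such neighbourhoods and of their preimages, which intertwines the maps and matches the base points. It induces an analytic isomorphism of the fibres over these points.

\subsection*{Normalization at $\la=1$.} Let $e=\mat0ii0$, and let $\T$ be the circle in $\mathrm{SO}_3=\mathrm{SU}_2/\{\pm1\}$ which fixes $e$ under conjugation. It acts on the $3n$-dimensional affine space
\[
N_n=\{X\in V_n\mid X(1)=e\}.
\]
The determinant is a $\T$-invariant map $D$ from $N_n$ to the affine space of polynomials $P$ of degree at most $2n$ with $P^*=P$ and $P(1)=1$. We write $\cN(P)$ for the germ $(D,P)$.

\begin{lemma}\label{gauge}
The potentials with $a(1)\ne0$ form a manifold analytically diffeomorphic to
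\[
\R^+\times\{X\in N_{g+1}\mid D(X)\text{ has a simple root at }0\}/\T .
\]
The first coordinate is $-a(1)$, and $D(X)=\la a/a(1)$.
\end{lemma}
\begin{proof}
Consider all $X\in V_{g+1}$ whose determinant has a simple root at $0$ and no root at $1$. Then $X(0)$ is nilpotent and non-zero. The group $\mathrm{SO}_3$ acts simply transitively on the rays of such matrices, so the polynomials $\la\xi$ form a global slice for its action. On the other hand $\R^+\times \mathrm{SO}_3$ acts transitively on the values $X(1)\in\mathfrak{su}_2\setminus\{0\}$, and the stabilizer of $e$ is $\T$.
\end{proof}

\subsection*{The real line.} Identify $(\mathfrak{su}_2,\det)$ with Euclidean $\R^3$. The substitution $X\mapsto(x+i)^nX\bigl(\frac{x-i}{x+i}\bigr)$ gives
\[
N_n=\{e\,x^n+S\mid S\in\R^3[x],\ \deg S<n\},\qquad D(X)=\langle X,X\rangle .
\]
Now $D$ takes values in the monic real polynomials of degree $2n$, the disc $\D$ becomes the upper half plane, and $\T$ rotates about $e$. The map $D$ is proper, because $D(X)$ bounds the values of $X$ on $\R$.

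\begin{lemma}\label{division}
Let $X\in N_n$ and $P=D(X)$.
\begin{enumerate}
\item Every $Z\in\R^3[x]$ is uniquely of the form $wX+W\times X+\rho_X(Z)$ with $w\in\R[x]$, $W\in e^\perp[x]$ and $\deg\rho_X(Z)<n$. The remainder $\rho_X(Z)$ is polynomial in $(X,Z)$ and $\T$-equivariant.
\item The image of $dD$ at $X$ consists of the polynomials of degree less than $2n$ which are divisible by the greatest common divisor $\delta$ of the entries of $X$. In particular $dD$ has corank $\deg\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $(w,W)\mapsto wX+W\times X$ is a $3\times3$ matrix polynomial of degree $n$. Its leading coefficient $(w,W)\mapsto we+W\times e$ is invertible and independent of $X$, so (1) is division with remainder.

Clearly $\delta$ divides $dD(\dot X)=2\langle X,\dot X\rangle$. Conversely, a multiple $\dot P$ of $\delta$ equals $2\langle X,Z\rangle$ for some $Z$. Since
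\begin{equation}\label{cong}
\langle X,\rho_X(Z)\rangle\equiv\langle X,Z\rangle \pmod P,
\end{equation}
we have $\dot P=dD(\rho_X(Z))$ if $\deg\dot P<2n$.
\end{proof}

Let $B_n$ be the space of monic $p\in\C[\la]$ of degree $n$, and $B_n(t)$ the subset with all roots in $t\D$. Put $p_t(\la)=t^np(\la/t)$. Let $N_n^0\subset N_n$ consist of the $X$ without roots on $\Sp^1$. For such $X$ we have $D(X)=qq^*$ with $q=p/p(1)$ for a unique $p\in B_n(1)$. As $q$ and $q^*$ are coprime, $p\mapsto qq^*$ is an analytic diffeomorphism onto an open set. So we may regard $D$ as a proper map $N_n^0\to B_n(1)$.

\begin{lemma}\label{shrink}
The manifold $N_n^0$ is connected. For $0<t<1$ the map $p\mapsto p_t$ lifts to a $\T$-equivariant analytic diffeomorphism of $N_n^0$ onto its part over $B_n(t)$.
\end{lemma}
\begin{proof}
The polynomials $X$ with a real root $x$ form a closed semialgebraic set of codimension at least two. This gives connectedness.

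Write $P=Q\bar Q$, where $Q(x)$ is monic with roots in the upper half plane. Under $p\mapsto p_{\exp(-s)}$ these roots move with velocity $\omega(x)=\frac i2(x^2+1)$. Hence $\dot Q\equiv-\omega Q'$ modulo $Q$, first for simple roots and then by continuity in general. There is a unique real polynomial $v$ of degree less than $2n$ with $v\equiv-\omega$ modulo $Q$. It is analytic in $Q$, and $\dot P\equiv vP'$ modulo $P$. By \eqref{cong} the invariant analytic vector field $\dot X=\rho_X(vX')$ lifts $\dot P$. Since $D$ is proper, its flow exists, in both directions, as long as the flow in $B_n(1)$ does.
\end{proof}

\section{Separation of roots}

We now move the roots of $P$ far apart and follow them with a vector field, as in Ehresmann's fibration theorem. Lemma \ref{division} replaces the hypothesis that the map be a submersion.

\begin{proposition}\label{separate}
Let $P\in\R[x]$ be monic and non-negative, and write it as a product $P_1\cdots P_l$ of powers of distinct monic irreducible real polynomials. There is a $\T$-equivariant isomorphism
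\[
\cN(P_1)\times\dots\times\cN(P_l)\cong\cN(P)
\]
which covers multiplication of polynomials. If $(X_1,\dots,X_l)$ corresponds to $X\in D^{-1}(P)$, then $X_i$ and $X$ vanish to the same order at the roots of $P_i$.
\end{proposition}
\begin{proof}
By induction it suffices to split off a factor whose roots have maximal real part. After translating $x$ and renaming, $P(x)=P_1(x)P_2(x-1)$ with coprime factors and $\deg P_i=2n_i$. Here the roots of $P_1$ have real part at most $\frac12$, and those of $P_2$ have real part $-\frac12$. For $0<t\le1$ it follows that
\begin{equation}\label{coprime}
P_1(x),\ P_2(x-1/t)\text{ are coprime},\qquad P_1(1/t)\,P_2(-1/t)\ne0 .
\end{equation}

\emph{The family.} For $X_i=ex^{n_i}+S_i\in N_{n_i}$ and $t\ne0$ set
\[
\Xi(x)=e+\frac{S_1(x)}{x^{n_1}}+\frac{S_2(x-1/t)}{(x-1/t)^{n_2}},\qquad X=x^{n_1}(x-1/t)^{n_2}\,\Xi .
\]
By partial fractions, $(X_1,X_2)\mapsto X$ is an affine isomorphism onto $N_n$, where $n=n_1+n_2$. Let $c(X_1,X_2,t)\in\R^{2n}$ list the coefficients of the principal parts of $\langle\Xi,\Xi\rangle$ at $0$ and $1/t$. For monic real $Q_i$ of degree $2n_i$ let $\tilde c(Q_1,Q_2,t)$ list those of
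\[
\frac{Q_1(x)\,Q_2(x-1/t)}{x^{2n_1}(x-1/t)^{2n_2}} .
\]
The Taylor coefficients of $(x\mp1/t)^{-1}=t/(tx\mp1)$ at $x=0$ are polynomials in $t$ which vanish at $t=0$. Hence $c$ and $\tilde c$ extend polynomially to $t=0$, where they list the coefficients of $(D(X_1),D(X_2))$ and $(Q_1,Q_2)$.

The map $c$ has degree two in $(S_1,S_2)$. For every $t$ its quadratic part vanishes only at $S_1=S_2=0$, since a sum of real squares vanishes only trivially. Thus $(c,t)$ is proper. By \eqref{coprime}, the map $(\tilde c,t)$ is a local diffeomorphism along the segment $\{(P_1,P_2)\}\times[0,1]$, and it is injective there. So it maps a product neighbourhood $\mathcal U\times(-\epsilon,1+\epsilon)$ diffeomorphically onto an open set. Let $\cZ\subset N_{n_1}\times N_{n_2}\times\R$ be the preimage of this open set under $(c,t)$. We obtain a proper invariant analytic map
\[
(Q_1,Q_2,t):\cZ\to\mathcal U\times(-\epsilon,1+\epsilon).
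\]
Its part over $t=0$ represents $\cN(P_1)\times\cN(P_2)$, and its part over $t=1$ represents $\cN(P)$.

\emph{The vector field.} Put $\Xi_1=x^{n_1}\Xi(x)$ and $\Xi_2=x^{n_2}\Xi(x+1/t)$. On $\cZ$ we have
\begin{equation}\label{unit}
\langle\Xi_i,\Xi_i\rangle=u_iQ_i,\qquad u_1=\frac{Q_2(x-1/t)}{(x-1/t)^{2n_2}},\quad u_2=\frac{Q_1(x+1/t)}{(x+1/t)^{2n_1}} .
\end{equation}
Shrink $\mathcal U$ and $\epsilon$. By \eqref{coprime}, for $x$ near the roots of $Q_i$ the functions $\Xi_i$ and $u_i$ are analytic in all variables, and $u_i\neq0$. This includes $t=0$, where $\Xi_i=X_i$ and $u_i=1$. Let $\cA_i=\R[x]/(Q_i)$, identified with $\R^{2n_i}$ by the monomial basis. At each point of $\cZ$ consider the linear map
\[
L:(\dot S_i,w_i,W_i)_{i=1,2}\longmapsto(\dot\Xi_i+w_i\Xi_i+W_i\times\Xi_i)_{i=1,2}\in\cA_1^3\oplus\cA_2^3 .
\]
Here $w_i\in\cA_i$, $W_i\in\cA_i^3$, and $\dot\Xi_i$ is the variation caused by $(\dot S_1,\dot S_2)$ at fixed $t$.

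The map $L$ is onto. For $t=0$ this is Lemma \ref{division}(1) for $X_1$ and $X_2$. For $t\ne0$ the Chinese remainder theorem identifies $\cA_1\oplus\cA_2$ with $\R[x]/(D(X))$. Then $(\Xi_1,\Xi_2)$ and $(\dot\Xi_1,\dot\Xi_2)$ become $X$ and $\dot X$ times a common unit, and the same lemma applies to $X$.

So the equation $L(\,\cdot\,)=-(\partial_t\Xi_1,\partial_t\Xi_2)$ has solutions. The solution of least Euclidean norm is obtained by applying $L^t(LL^t)^{-1}$, and is therefore analytic and $\T$-equivariant. Its components $\dot S_i$ define a vector field $V=\partial_t+(\dot S_1,\dot S_2)$ on $\cZ$ with $\langle\Xi_i,V\Xi_i\rangle=0$ in $\cA_i$. Differentiating \eqref{unit} gives $VQ_i=0$ in $\cA_i$, and hence $VQ_i=0$, because $\deg VQ_i<2n_i$. By properness the flow of $V$ runs from $t=0$ to $t=1$ and back. It is the required isomorphism.

An isomorphism of germs preserves the image of the differential. So the last assertion follows from Lemma \ref{division}(2).
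\end{proof}

\section{Compactified Jacobians}

In this section $n=2k+1$ is odd. For $p\in B_n$ let $R_p=\C[\la,y]/(y^2-p)$, and let $C_p$ be the corresponding curve, completed by one smooth point $\infty$. It is integral, has planar singularities and has arithmetic genus $k$. Its \textbf{compactified Jacobian} parametrizes the torsion free sheaves of rank one and degree zero. We use the following results of Altman, Iarrobino and Kleiman \cite{AIK}, \cite[Sections 5 and 8]{AK}.
\begin{itemize}
\item The compactified Jacobians form a projective family $\cJ_n\to B_n$ with a universal sheaf. Its fibres are integral of dimension $k$.
\item For $N\ge2k-1$ the Abel map $\fa\mapsto\fa(N\infty)$, from the relative Hilbert scheme of ideal sheaves of colength $N$ to $\cJ_n$, is the projective bundle of a vector bundle of rank $N-k+1$ with fibres $\Hom(\fa,\cO_{C_p})$.
\end{itemize}
For $L\in\cJ_n$ and $\alpha\in\C$ let $o_\alpha(L)$ be the largest integer $o$ such that multiplication by $y/(\la-\alpha)^o$ preserves $L$ on the affine curve.

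\begin{theorem}\label{complex}
The total space $\cJ_n$ is smooth, and there is a $\T$-equivariant analytic diffeomorphism
\[
\T\times\cJ_n|_{B_n(1)}\cong N_n^0
\]
over $B_n(1)$. At a point $L$ over $B_n(1)$ the map $\cJ_n\to B_n$ has real corank $2\sum_\alpha o_\alpha(L)$.
\end{theorem}

For the proof we represent sheaves by ideals, and turn ideals into elements of $N_n^0$ by dressing.

\subsection*{Ideals.} Let $\cH$ be the relative Hilbert scheme of pairs $(p,\fa)$, where $\fa\subset R_p$ is an ideal of colength $n$.

\begin{lemma}\label{section}
The spaces $\cH$ and $\cJ_n$ are smooth, and the Abel map $\cH\to\cJ_n$ has an analytic section $\sigma$.
\end{lemma}
\begin{proof}
The smoothness is known, compare \cite{FGS}; here is a direct argument. The space $\mathrm{Hilb}^n(\C^2)\times B_n$ is smooth \cite{Fog}, and $\cH$ is the zero set of the section $y^2-p$ of the bundle with fibres $\C[\la,y]/\fa$. Varying $p$ produces the classes of all $u\in\C[\la]$, since $1,\dots,\la^{n-1}$ span the image of $\C[\la]$. Moving $\fa$ by the shears $y\mapsto y+su(\la)$ produces all classes $2yu$. So the section is transverse to zero, and $\cH$ is smooth.

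By the rank formula for $N=n$ and $N=n-1$, the homomorphisms which vanish at $\infty$ form a hyperplane in each $\Hom(\fa,\cO_{C_p})$. The space $\cH$ is the complement of this hyperplane bundle in the projective bundle. Hence it is an affine bundle over $\cJ_n$, and $\cJ_n$ is smooth. An analytic affine bundle over an analytic manifold has an analytic section, by Cartan's Theorem B in its real-analytic form \cite{Gra}.
\end{proof}

Identify $w_1y+w_2\in R_p$ with $(w_1,w_2)^t\in\C[\la]^2$. Then $y$ acts by $\varepsilon=\mat01p0$. Let $\chi\in\fa$ be the characteristic polynomial of $\la$ on $R_p/\fa$. Near a given point of $\cH$ there is a polynomial matrix $G(\la)$, holomorphic in $(p,\fa)$, whose columns lie in $\fa$ and form a basis of $\fa$ over a prescribed large disc. Indeed, extend a $\C[\la]$-basis at that point; for nearby points $\det G$ still has exactly $n$ roots in the disc.

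The tangent vectors to $\cH$ with $\dot p=0$ form the space $\Hom_{R_p}(\fa,R_p/\fa)$. Put
\[
\Pi_\fa=\{f=f_0+f_1y\mid f_0,f_1\in\C(\la)\text{ vanish at }\la=\infty,\ f\fa\subset R_p\}.
\]
Multiplication by $f\in\Pi_\fa$ is such a tangent vector $v(f)$. The functions $\chi f_0$ and $\chi f_1$ are polynomials of degree less than $n$, and we use their coefficients as coordinates of $f$. The condition $f\fa\subset R_p$ says that $(f_0+f_1\varepsilon)G$ has no poles, and $v(f)$ is given by this matrix modulo $\fa$. Hence the triples $(p,\fa,f)$ form a closed subset of $\cH\times\C^{2n}$, on which $v(f)$ is continuous.

\begin{lemma}\label{transverse}
Let $(p,\fa)\in\sigma(\cJ_n)$ and $f\in\Pi_\fa$. Suppose that $v(f)$ is tangent to $\sigma(\cJ_n)$, and that $\oint\la^jf_1\,d\la=0$ on a large circle for $0\le j<k$. Then $f=0$.
\end{lemma}
\begin{proof}
We have $f_1=O(\la^{-k-1})$, so $f$ vanishes at $\infty\in C_p$. The ideals $(1+sf)\fa$ therefore all define the same point of $\cJ_n$. Thus $v(f)$ is tangent both to a fibre of the Abel map and to a section, so it is zero. This means $f\fa\subset\fa$. Hence $f$ is integral over $R_p$ and holomorphic on the normalization of $C_p$. As it vanishes at $\infty$, it is zero.
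\end{proof}

\subsection*{Dressing.} The following is dressing by rational unitary loops, as in \cite{TU} and \cite[Section 6]{HKS}, with the loop prescribed by an ideal. For $p\in B_n(1)$ and $q=p/p(1)$ put $X^0=i\mat{0}{q^*}{q}{0}\in N_n^0$. The polynomial $q^*$ has no roots in $\overline\D$ and $B_n(1)$ is contractible. So we can define $d=\sqrt{p(1)q^*}$ on $\overline\D$, with $d=1$ for $p=\la^n$. Then
\[
X^0=c_p\,T\varepsilon T^{-1},\qquad T=\diag(d,1),\quad c_p=i\,d/p(1).
\]
Let $(p,\fa)\in\cH$ be such that all roots of $p$ and $\chi$ lie in $\D$. Factorize $TG=UB$, where $U$ is unitary on $\Sp^1$, $U(1)=1$, and $B$ is holomorphic and invertible on $\overline\D$. (Left multiplication by $\diag(\chi^*/\chi,1)$ and by a scalar holomorphic unit reduces this to the factorization in $\mathrm{SL}_2$.) The loop $U$ is holomorphic on $\D$, independent of the choice of $G$, and analytic in $(p,\fa)$. Define
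\begin{equation}\label{Psi}
\Psi(p,\fa)=U^{-1}X^0U=c_p\,B\,(G^{-1}\varepsilon G)\,B^{-1}.
\end{equation}
The last expression is holomorphic on $\D$, since $y\fa\subset\fa$. The middle one satisfies $X^*=-X$ on $\Sp^1$. So $\Psi(p,\fa)$ is a polynomial of degree at most $n$, and it is a point of $N_n^0$ over $p$. By \eqref{Psi} it vanishes at $\alpha\in\D$ exactly to order $o_\alpha(\fa)$.

\begin{lemma}\label{kernel}
If $d\Psi(v)$ is tangent to the $\T$-orbit, then $v=v(f)$ for some $f\in\Pi_\fa$, and the numbers $\kappa_j=\frac1{2\pi i}\oint_{\Sp^1}\la^jf_1c_p^{-1}\,d\la$ satisfy $\kappa_j=\overline{\kappa_{n-2-j}}$ for $0\le j<k$.
\end{lemma}
\begin{proof}
Dots denote derivatives along $v$. We have $\dot p=0$, so $X^0$ and $T$ have zero derivative. Let $X=\Psi(p,\fa)$. By assumption $\dot X=[X,U^{-1}\dot U]$ equals $[X,\eta]$ for a constant $\eta\in\mathfrak{su}_2$. Hence $Z=(\dot U-U\eta)U^{-1}$ commutes with $X^0$. So $Z=\phi_0+\phi_1X^0$, where $\phi_0,\phi_1$ are meromorphic on $\D$ and continuous near $\Sp^1$.

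The columns of $T^{-1}U$ are a basis of $\fa$ over $\D$, and $v$ maps them to the columns of $T^{-1}\dot U$ modulo $\fa$. Now
\[
(\phi_0+c_p\phi_1\varepsilon)\,T^{-1}U=T^{-1}\dot U-T^{-1}U\eta .
\]
Thus multiplication by $\phi_0+c_p\phi_1y$ creates no poles on $\fa$, and it induces $v$. Let $f_0$ and $f_1$ be the sums of the principal parts of $\phi_0$ and $c_p\phi_1$ in $\D$. Then $f\in\Pi_\fa$, $v=v(f)$ and $\kappa_j=\frac1{2\pi i}\oint\la^j\phi_1\,d\la$ for $j\ge0$.

On $\Sp^1$ the matrices $Z$ and $\la^{-n/2}X^0$ are skew-Hermitian. Therefore $\bar\phi_1=\la^n\phi_1$ there, which is the asserted relation between Fourier coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
For $t>0$ let $S_t$ be the automorphism of $\cH$ which replaces $p$ by $p_t$ and each $w\in\fa$ by $w(\la/t,t^{-n/2}y)$. Let $K$ be the compact part of $\cJ_n$ over the closure of $B_n(1)$. Choose $\varrho>1$ such that on $\sigma(K)$ all roots of $\chi$ have modulus less than $\varrho$. For $t<1/\varrho$ define
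\[
\Phi_t(\gamma,L)=\gamma\cdot\Psi(S_t\,\sigma(L))
\]
near $\T\times K$. The group $\T$ acts freely on $N_n^0$: a point with non-trivial stabilizer would be $e$ times a real polynomial in $x$ of odd degree, and would have a real root.

We claim that $\Phi_t$ is an immersion along $\T\times K$ for small $t$. Otherwise we apply Lemma \ref{kernel} along a sequence $t\to0$, and transport the result back by $S_t^{-1}$. We get points $(p,\fa)\in\sigma(K)$ and $f\in\Pi_\fa$ of norm one such that $v(f)$ is tangent to $\sigma(\cJ_n)$ and
\[
\ell_j=t^{\,n-2-2j}\;\overline{\ell_{n-2-j}}\quad(0\le j<k),\qquad
\ell_j=\frac1{2\pi i}\oint_{|\la|=\varrho}\frac{\la^jf_1(\la)}{c_{p_t}(t\la)}\,d\la .
\]
Indeed $\kappa_j=t^{j+1-n/2}\ell_j$. The exponents $n-2-2j$ are positive, and $c_{p_t}\to i$ uniformly on $\overline\D$. A subsequence of the triples $(p,\fa,f)$ converges, and its limit contradicts Lemma \ref{transverse}.

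Fix such a $t$. Since $1+2(n+k)=3n$, the map $\Phi_t$ is a local diffeomorphism from $\T\times\cJ_n|_{B_n(1)}$ to the part of $N_n^0$ over $B_n(t)$. It is proper, and its target is connected by Lemma \ref{shrink}. So it is a finite covering. To find the degree, let $\Phi_t(\gamma,L)=i\la^k\mat01\la0$. Then $p=\la^n$ and $o_0(L)=k$. Thus $L$ is the direct image of a line bundle on the normalization $\C\mathrm P^1$ of $C_p$, and this line bundle is determined by its degree. As the action is free, $\gamma$ is determined too. Hence $\Phi_t$ is a diffeomorphism.

Composing with the inverse of the map in Lemma \ref{shrink} gives a diffeomorphism over $B_n(1)$. The corank formula follows by applying Lemma \ref{division}(2) to $\Phi_t(1,L)$, whose roots in $\D$ are given by \eqref{Psi} and whose other roots are their reflections.
\end{proof}

Together with Lemma \ref{gauge}, the case $n=g+1$ gives result (5).

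\begin{corollary}
For even $g$, the map $A:A^{-1}(\cM^0_g)\to\cM_g^0$ is analytically isomorphic to the pull-back of $\cJ_{g+1}\to B_{g+1}$ under $a\mapsto\la\prod_j(\la-\alpha_j)^{m_j}$.
\end{corollary}

\section{Isospectral sets}

For odd $m$ let $\cY_m$ be the germ of $\Sp^1\times\cJ_m\to B_m$ at $\la^m$. For even $m$ let $\cY_m$ be the germ at $p=\la^m$ of the restriction of $\cJ_{m+1}$ to the polynomials $(\la-1)p$ with $p\in B_m$. In the even case, rescaling $\la$ shows that for $\beta\ne0$
\begin{equation}\label{even}
\bigl(\cJ_{m+1}\to B_{m+1},\ \la^m(\la-\beta)\bigr)\cong\cY_m\times(\mathrm{id}_\C,\beta),
\end{equation}
where the last coordinate is the simple root. In particular the total space of $\cY_m$ is smooth. In both cases the central fibre is $Y_m$. The following theorem contains result (1).

\begin{theorem}\label{product}
Let $a\in\cM_g$ have type $(m_1,\dots,m_r)$, and let $2n_1,\dots,2n_s$ be the multiplicities of its roots on $\Sp^1$. Then
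\[
(A,a)\cong(\mathrm{id}_\R,0)\times\prod_{j=1}^r\cY_{m_j}\times\prod_{i=1}^s\cN(x^{2n_i}).
\]
In particular $I(a)$ is analytically isomorphic to $Y_{m_1}\times\dots\times Y_{m_r}$.
\end{theorem}
\begin{proof}
We first show that $\cN(\la^m)\cong\cY_m$, where $\la^m$ is regarded as a polynomial of degree $2m$. For odd $m$ this is Theorem \ref{complex}. For even $m$ consider the germ of $N^0_{m+1}\to B_{m+1}(1)$ at $\la^m(\la-\frac12)$. By Theorem \ref{complex} and \eqref{even} it is $\T\times\cY_m\times\mathrm{id}_\C$. By Proposition \ref{separate}, and Theorem \ref{complex} for $n=1$, it is also $\cN(\la^m)\times\T\times\mathrm{id}_\C$. Both isomorphisms are equivariant, and in both the last coordinate is the simple root. Fixing this root and dividing by $\T$ proves the claim.

A rotation of $\la$, combined with a constant factor and a diagonal unitary conjugation, is a linear automorphism of $\cP_g$. So we may assume $a(1)\ne0$. Apply Proposition \ref{separate} to $P=\la a/a(1)$. Real affine changes of $x$ move any point of the upper half plane to $i$, that is to $\la=0$, and any real point to $0$. Therefore $\alpha_j$ contributes the factor $\cY_{m_j}$, and the roots on $\Sp^1$ contribute the factors $\cN(x^{2n_i})$. The simple root $\la=0$ of $P$ contributes $\T\times\mathrm{id}_\C$. This factor disappears when we fix that root and divide by $\T$, as Lemma \ref{gauge} requires.

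Finally, $\langle X,X\rangle=x^{2n}$ forces $X=e\,x^n$. So the central fibre of $\cN(x^{2n})$ is a point.
\end{proof}

\subsection*{Orbits.} Let $\Gamma_m$ be the rational curve whose compactified Jacobian is $J_m$. We recall the stratification of $J_m$, compare \cite{Bea,KLSS}. Let $L\in J_m$ and $o=o_0(L)$. Then $2o\le m$, and $L$ is a module over the ring generated by $\la$ and $y/\la^o$. So it is the direct image of a sheaf on $\Gamma_{m-2o}$. On the plane $L/\la L$ the function $y/\la^o$ acts by a non-zero traceless matrix, which has a cyclic vector. By Nakayama's lemma this sheaf is a line bundle.

Direct images, with a twist at $\infty$ to adjust the degree, give closed embeddings $J_m\supset J_{m-2}\supset\cdots$ by \cite[Lemma 3.1]{Bea}. We have just seen that $J_l\setminus J_{l-2}=\Pic^0(\Gamma_l)$, where $J_l$ is empty for $l<0$. This group is $\C^k$ for $l=2k+1$, and $\C^\times\times\C^{k-1}$ for $l=2k>0$. Hence $Y_l^\circ=Y_l\setminus Y_{l-2}$ is dense in $Y_l$, and
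\[
Y_l^\circ\cong\Sp^1\times\R^{l-1}\quad(l\ge1),\qquad Y_0^\circ=\{\mathrm{pt}\}.
\]

\begin{proposition}\label{orbits}
The orbits of the isospectral action are the sets
\[
I_o(a)=\{\xi\in I(a)\mid\ord_{\alpha_j}\xi=o_j\text{ for all }j\},\qquad0\le o_j\le m_j/2 .
\]
The isomorphism of Theorem \ref{product} maps $I_o(a)$ onto $\prod_jY^\circ_{m_j-2o_j}$, and its closure onto $\prod_jY_{m_j-2o_j}$.
\end{proposition}
\begin{proof}
Proposition \ref{separate} preserves orders of vanishing. On the central fibre of $\cN(\la^m)$ the order of vanishing at $0$ is half the corank, by Lemma \ref{division}(2). On that of $\cY_m$, half the corank is $o_0(L)$, by Theorem \ref{complex} and \eqref{even}. This proves the second assertion. In particular $I_o(a)$ is a connected submanifold, and it is invariant under the action.

Let $\xi\in I_o(a)$. Write $\xi=\delta\tilde\xi$, where $\delta=\delta^*$ is a polynomial of degree $d$ and $\tilde\xi$ has no roots in $\C^\times$. Then $g-d=\sum_j(m_j-2o_j)=\dim I_o(a)$. Up to a diagonal unitary conjugation $\tilde\xi$ lies in $\cP_{g-d}$, and the orbit of a potential in $\cP_{g-d}$ without roots has dimension $g-d$ by \cite[Proposition 4.11]{HKS}.

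Since $\delta(0)\ne0$, for each $\tilde\varphi\in\C[\la^{-1}]$ there is $\varphi\in\C[\la^{-1}]$ of the same degree with $\varphi\delta-\tilde\varphi\in\la\C[\la]$. The loop $\exp((\varphi\delta-\tilde\varphi)\tilde\xi)$ is holomorphic on $\D$ and unipotent upper triangular at $0$. So $\exp(\varphi\xi)$ and $\exp(\tilde\varphi\tilde\xi)$ have the same unitary factor. Hence the orbit of $\xi$ contains $\delta$ times that of $\tilde\xi$. All orbits in $I_o(a)$ are therefore open, and there is only one.
\end{proof}

\subsection*{Cohomology.} The next two propositions give result (3).

\begin{proposition}\label{cohomology}
The integral cohomology of $I(a)$ is torsion free, with Poincar\'e polynomial $\prod_j(1+t+\dots+t^{m_j})$. For two isospectral sets it is equivalent to be analytically isomorphic, to be homotopy equivalent, to have the same Betti numbers, and to have the same type.
\end{proposition}
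\begin{proof}
We use induction on $m$ and the exact sequence
\[
\cdots\to H^i_c(\Pic^0(\Gamma_m))\to H^i(J_m)\to H^i(J_{m-2})\to H_c^{i+1}(\Pic^0(\Gamma_m))\to\cdots
\]
For $m=2k+1$ it shows that $H^*(J_m)$ has one copy of $\Z$ in each degree $0,2,\dots,2k$, and nothing else. For $m=2k$ the compactly supported cohomology is $\Z$ in degrees $m-1$ and $m$. The only connecting map which could be non-zero is $\Z=H^{m-2}(J_{m-2})\to H_c^{m-1}=\Z$. It vanishes, because the $(k-1)$-st power of an ample class of $J_m$ restricts to a non-zero class on $J_{m-2}$. In both cases $H^*(Y_m)$ has one copy of $\Z$ in each degree $0,\dots,m$. The K\"unneth formula gives the first claim.

The first Betti number is $r$. Multiplying the Poincar\'e polynomial by $(1-t)^r$ gives $\prod_j(1-t^{m_j+1})$, from which the $m_j$ are read off in increasing order. So the Betti numbers determine the type, and Theorem \ref{product} gives the rest.
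\end{proof}

\begin{proposition}
The set $I(a)$ is a topological manifold if and only if all $m_j\in\{1,3\}$.
\end{proposition}
\begin{proof}
The condition is sufficient, since $J_1$ is a point and $J_3$ is homeomorphic to $\Sp^2$. Conversely, let $I(a)$ be a manifold. It is orientable by Proposition \ref{cohomology}, so its cup product pairing is non-degenerate over every field. By the K\"unneth formula the same holds for each $J_{m_j}$.

Let $m>0$ be even and $O=\Pic^0(\Gamma_m)$. The circle in $O$ generates $H_1(O)$, and it acts on $J_m$ with the fixed point $J_0$. So its orbits are null-homotopic in $J_m$, and $H^1(J_m)$ restricts to zero on $O$. As $H^{m-1}(J_m)$ comes from $H^{m-1}_c(O)$, the pairing of $H^1(J_m)$ with $H^{m-1}(J_m)$ vanishes.

Let $m=2k+1\ge5$. Twist the universal sheaf by $(k-1)\infty$, so that it has Euler characteristic zero. Let $\theta$ be the first Chern class of the inverse of its determinant of cohomology. On smooth fibres $\theta$ is the principal polarization, so $\theta^k=k!$ there. The map $\cJ_m\to B_m$ is flat, because its source and target are smooth and its fibres are equidimensional. Thus $\theta^k=k!$ on $J_m$ too. Finite direct images preserve cohomology, so $\theta$ restricts to the corresponding class on each $J_{2j+1}\subset J_m$. Hence $\theta^j=j!\,e_j$, where $e_j$ is the generator of $H^{2j}(J_m)$ with value $1$ on $J_{2j+1}$. It follows that $e_1e_{k-1}=k\,e_k$. The pairing degenerates modulo any prime divisor of $k$.
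\end{proof}

\section{Periods}

We now normalize $a(0)=-\frac1{16}e^{i\Theta}$. For $\xi\in I(a)$ let $\exp(z\xi)=F(z)B(z)$ be the Iwasawa factorization; $F(z)$ is holomorphic in $\la\in\C^\times$. The \textbf{polynomial Killing field} of $\xi$ is $\zeta=F^{-1}\xi F$. By \cite[Theorem 1.3 and Proposition 3.2]{HKS}, the map
\begin{equation}\label{sym}
z\mapsto\Bigl(F\mat{i}{0}{0}{-i}F^{-1}\big|_{\la=1},\ \operatorname{Re}(-ie^{i\Theta/2}z)\Bigr)
\end{equation}
is a conformal minimal immersion $\C\to\Sp^2\times\R$. We say that $\xi$ \textbf{closes} with period $\tau\ne0$ if $\zeta$ and \eqref{sym} are $\tau$-periodic. Then \eqref{sym} is a properly immersed minimal annulus.

We call $I(a)$ the isospectral set of a minimal annulus if it contains a closing potential without roots in $\C^\times\setminus\Sp^1$. A restriction on the roots is needed, because scalar polynomial factors of $\xi$ alter $a$ without altering the surface \cite[Proposition 4.4]{HKS}. One could instead require that all of $I(a)$ close. The next theorem shows that this leads to the same types, and with Proposition \ref{cohomology} it proves result (4).

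\begin{theorem}\label{annuli}
For positive integers $m_1,\dots,m_r$ the following are equivalent.
\begin{enumerate}
\item[(i)] For some $a$ of type $(m_1,\dots,m_r)$ there is $\xi\in I(a)$ without roots in $\C^\times\setminus\Sp^1$ whose polynomial Killing field has a non-zero period.
\item[(ii)] $m_1+\dots+m_r\le2r$.
\item[(iii)] There is $a\in\cM_g^0$ of type $(m_1,\dots,m_r)$, with $g=\sum m_j$, such that all $\xi\in I(a)$ close with a common period.
\end{enumerate}
\end{theorem}

By Proposition \ref{orbits}, (iii) implies (i). We prove the other two implications separately.

\subsection*{The obstruction.}
\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
Let $\tau$ be the period. The monodromy $M=F(\tau)$ commutes with $\xi$, so $M=\Delta+f\xi$ with scalar functions $\Delta$ and $f$. Here $\Delta$ is holomorphic on $\C^\times$ and real on $\Sp^1$, and $f$ is meromorphic with poles only at roots of $\xi$. From $\det M=1$ we get
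\begin{equation}\label{pell}
\Delta^2-1=f^2a/\la .
\end{equation}
Let $\mu$ be an eigenvalue of $M$, and consider the quadratic differential
\[
\Omega=(d\ln\mu)^2=\frac{(d\Delta)^2}{\Delta^2-1}.
\]
The factor $B(\tau)$ commutes with $\xi$ and is holomorphic at $0$. So near $\la=0$ we have $\mu=e^{\tau\nu}$ times a holomorphic unit in $\sqrt\la$, where $\nu^2=a/\la$. Hence $\Omega$ has a pole of order three at $0$, and by reflection also at $\infty$.

At a root of $\Delta^2-1$ of order $v$, the order of $\Omega$ is $v-2$. By \eqref{pell}, the function $\Delta^2-1$ vanishes at $\alpha_j$ and $1/\bar\alpha_j$ to some order $v_j\ge m_j$, and all its other roots have even order. So $\Omega$ is holomorphic at the remaining points of $\C^\times$. Let $E$ be its number of zeros there. A quadratic differential on the sphere has degree $-4$. Thus $-6+2\sum(v_j-2)+E=-4$, and
\[
\sum_j(m_j-2)\le\sum_j(v_j-2)=1-E/2 .
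\]
It remains to exclude $E=0$.

The continuous function $u=\bigl|\ln|\mu|\bigr|$ vanishes on $\Sp^1$ and at the $\alpha_j$. If $E=0$, then $\Omega$ has no zeros or poles on $\Sp^1\cup\{u>0\}$. Locally $\ln\mu$ is an isometric coordinate for the flat metric $|\Omega|$. So $\Sp^1$ is a closed geodesic, and $u$ equals arclength along the geodesics which leave $\Sp^1$ orthogonally into $\D$. These geodesics never meet a singular point and never return to $\Sp^1$. The point $0$ is at infinite distance, so they exist for all time.

The normal exponential map is therefore a local isometry from a flat half-infinite cylinder into $\D$. In other words, it is a holomorphic map $\psi:\D\setminus\{0\}\to\D$ for which $\psi^*\Omega$ is a non-zero constant multiple of $(dw/w)^2$. Being bounded, $\psi$ extends to $w=0$, with some local degree $d\ge1$. If $\Omega$ has order $b$ at $\psi(0)$, then $\psi^*\Omega$ has order $d(b+2)-2$ at $0$. This forces $b=-2$. But $\Omega$ has no double poles, a contradiction.
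\end{proof}

\subsection*{Construction of annuli.} We prescribe $h=\ln\mu$ and recover $\la$ by uniformization. Building spectral curves from the image of an abelian integral is an idea of Marchenko and Ostrovskii \cite{MO}. Bogatyrev \cite{Bog} uses it, with planar graphs, for the polynomial version of \eqref{pell}.

\begin{proof}[Proof that {\rm(ii)} implies {\rm(iii)}]
Let $m_1,\dots,m_s\ge2$ and $m_{s+1}=\dots=m_r=1$. Put
\[
l_{-1}=0,\qquad l_0=2r-\sum_{j=1}^rm_j\ge0,\qquad l_j=l_{j-1}+m_j-2\quad(1\le j\le s).
\]
Then $l_s=r-s$.

\emph{Step 1: the surface.} Fix $c\in(0,1)$. Take the half plane $\operatorname{Re}h\ge0$ and label its boundary points $h=i\pi x$ by $x\in\R$. Make the following identifications.
\begin{itemize}
\item For $0\le j\le s$, divide $[\,j+2l_{j-1},\,j+2l_j\,]$ into intervals of length two, and fold each of them at its midpoint.
\item For $x\ge c$, glue $-x$ to $x+2l_j$ if $x\in[j,j+1]$ with $0\le j<s$, and to $x+2l_s$ if $x\ge s$.
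\end{itemize}
The folds leave a topological half plane, and the second operation glues its two boundary rays. The result is a closed disc minus an interior point. Its boundary consists of the two free arcs $[-c,0]$ and $[2l_0,2l_0+c]$.

Each identification has the form $h\mapsto2\pi ik-h$ with $k\in\Z$. So the surface inherits a flat metric with cone points and a complex structure, and $\Delta=\cosh h$ is a holomorphic function on it. The $r-s$ midpoints have cone angle $\pi$. The point $x=-j$ has cone angle $m_j\pi$ for $1\le j\le s$, and $2\pi$ for integers $j>s$. These are all the interior zeros of $\Delta^2-1=\sinh^2h$, and the order of each is its angle divided by $\pi$.

The end is a puncture, with coordinate $(h-i\pi l_s)^{-2}$. Let $\la$ map the surface conformally onto $\overline\D\setminus\{0\}$. We fix the rotation by requiring
\begin{equation}\label{rotation}
\lim_{\la\to0}\la\,(h-i\pi l_s)^2<0 .
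\end{equation}
On $\Sp^1$ the function $\Delta$ takes values in $[\cos\pi c,1]$. It therefore extends by reflection to $\C^\times$, and the roots of $\Delta^2-1$ on $\Sp^1$ have even order.

Let $\alpha_1,\dots,\alpha_s$ be the images of $x=-1,\dots,-s$, and let $\alpha_{s+1},\dots,\alpha_r$ be those of the midpoints. Let $a$ be the negative multiple of $\prod_j\bigl((\la-\alpha_j)(1-\bar\alpha_j\la)\bigr)^{m_j}$ with $|a(0)|=1/16$. Then $a\in\cM_g^0$ has the required type. The function $\la(\Delta^2-1)/a$ is holomorphic on $\C^\times$, and all its roots have even order.

\emph{Step 2: the choice of $c$.} Write $\Delta(1)=\cos\pi\vartheta(c)$ with $0\le\vartheta(c)\le c$. We show that $\vartheta$ is continuous. Let $\beta$ be a bump function with small support which equals $1$ near $0$. For $c'$ near $c$, the map
\[
h\mapsto h+i\pi(c'-c)\bigl(\beta(|h-i\pi(2l_0+c)|)-\beta(|h+i\pi c|)\bigr)
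\]
carries the identifications for $c$ to those for $c'$. It induces a quasiconformal homeomorphism of $\overline\D$ fixing $0$, whose dilatation tends to $1$ as $c'\to c$. This homeomorphism is conformal on a fixed neighbourhood of $0$, with positive derivative at $0$ by \eqref{rotation}. By Mori's theorem \cite[Chapter III]{Ahl} these maps are equicontinuous on $\overline\D$. Every limit is a rotation with positive derivative, so they converge uniformly to the identity. Hence $\Delta(1)$ is continuous in $c$.

If $\vartheta$ is constant, then it is zero, because $\vartheta(c)\le c$. Otherwise its image is an interval. In either case we can fix $c$ with $\vartheta(c)$ rational. Choose an even integer $K>0$ with $K\vartheta(c)\in\Z$.

\emph{Step 3: closing.} Near $\la=0$ we can write $(h-i\pi l_s)^2=\phi(\la)^2\nu^2$, where $\nu^2=a/\la$ and $\phi$ is holomorphic with $\phi(0)\ne0$. The function $f=(-1)^{l_s}\sinh(\phi\nu)/\nu$ is a single-valued square root of $\la(\Delta^2-1)/a$ on a punctured neighbourhood of $0$. By Step 1 it continues to a holomorphic function on $\C^\times$, and \eqref{pell} holds.

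Let $\xi\in I(a)$ and put $M=\Delta+f\xi$. Then $\det M=1$. On $\Sp^1$ the matrix $\la^{(1-g)/2}\xi$ is skew-Hermitian, and $(\la^{(g-1)/2}f)^2=(\Delta^2-1)\la^g/a\ge0$. So $M$ is unitary there. Near $\la=0$ we have $M=\pm\exp(\phi\xi)$.

Put $\tau=K\phi(0)$ and $\hat B=M^{-K}\exp(\tau\xi)$. Near $0$ this equals $\exp(K(\phi(0)-\phi)\xi)$. Thus $\hat B$ is holomorphic on $\C$, and $\hat B(0)$ is unipotent upper triangular. Since $M$ and $\hat B$ commute with $\xi$,
\[
\exp((z+\tau)\xi)=M^KF(z)\,B(z)\hat B,\qquad\text{so}\qquad F(z+\tau)=M^KF(z).
\]
It follows that $\zeta$ is $\tau$-periodic. The unitary matrix $M(1)$ has eigenvalues $e^{\pm i\pi\vartheta(c)}$, so $M(1)^K=\pm1$. Hence the first component of \eqref{sym} is $\tau$-periodic. Finally, \eqref{rotation} says that $\phi(0)^2a(0)<0$, that is $e^{i\Theta/2}\tau\in\R$. So the second component is $\tau$-periodic as well.
\end{proof}

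\begin{corollary}
Let $a\in\cM_g$, and let $I(a)$ be the isospectral set of a minimal annulus. Then $\dim I(a)\le2\,b_1(I(a))$, and every root of $a$ off $\Sp^1$ has multiplicity at most $\lfloor g/2\rfloor+1$. The latter bound is attained for every $g\ge1$.
\end{corollary}
\begin{proof}
The first inequality is Theorem \ref{annuli}(ii), since $\dim I(a)=\sum m_j$ and $b_1=r$. By (ii), a root of multiplicity $m\ge2$ requires at least $m-2$ simple roots in $\D$, so $g\ge2m-2$. For $m=\lfloor g/2\rfloor+1$ the type $(m,1,\dots,1)$ with sum $g$ satisfies (ii).
\end{proof}

In particular the cuspidal factor $J_3$, which corresponds to the group $\C$ in \cite{HKS}, first occurs for an annulus when $g=4$. The isospectral set is then homeomorphic to $\Sp^1\times\Sp^1\times\Sp^2$.

\end{document}
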